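# A perfect set theorem for retractors and their automorphism groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the theorems of Rodríguez Fanlo and Segel on the existence, size and automorphism groups of retractors in local positive logic. The main result is a trichotomy for countable languages. The automorphism group of a retractor is countable, or has size $\mathfrak c$, or has size $2^{\mathfrak c}$. In the first two cases it is hereditarily separable and hereditarily Lindelöf. In the third it moves continuum many points independently. The three cardinalities are also the only possible ones for the Ellis group of a metrizable flow. For arbitrary languages we find the optimal bound on the Hausdorff quotients of the automorphism group, and we remove the completeness hypothesis from the existence theorem. We also answer the two questions of Rodríguez Fanlo and Segel.

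## 1. Introduction

### Setting

We follow [RS]. A *local language* $L$ is a many-sorted relational language with constants. Each sort carries an ordered monoid of binary *locality relations*, whose identity and least element is equality. A *local structure* has nonempty sorts and satisfies two requirements.

- The *universal locality axioms*: the locality relations are symmetric, increase with the order, and satisfy $d_1\circ d_2\subseteq d_1*d_2$; and any two constants of one sort satisfy a prescribed locality relation.
- Any two elements of one sort satisfy some locality relation.

Write $d(a)=\{b:d(a,b)\}$. The *lp-formulas* are built from atomic formulas using $\wedge$, $\vee$ and quantifiers $\exists x\in d(t)$, where $t$ is a constant or another variable. A *negative local theory* $T$ is a set of negations of positive existential sentences that is closed under consequence in local structures. We assume that $T$ has a local model.

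A *retractor* of $T$ is a local model $C$ such that every homomorphism from $C$ to a local model of $T$ has a homomorphic left inverse. We say that $T$ *has retractors* if every local model maps homomorphically to a retractor. Ordinary positive logic is the case in which each sort has a locality relation holding of all pairs. Hrushovski's core of a first-order theory [H1] is a retractor of this kind.

Throughout, $\kappa=|L|\ge\aleph_0$, $\mathfrak c=2^{\aleph_0}$, $C$ is a retractor, and $G=\operatorname{Aut}(C)$. "Countable" includes finite. A *base* of $C$ is a subset whose pointwise stabiliser in $G$ is trivial.

For a nonempty, possibly infinite, tuple of variables $x$, the closed subsets of $C^x$ are the intersections of sets defined by lp-formulas with parameters. The group $G$ carries the initial topology for the evaluation maps at finite tuples. For a $G$-invariant $X\subseteq C^x$, put
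$$\mathfrak g_X=\{\sigma\in G:\sigma U\cap U\neq\emptyset\text{ for every nonempty open }U\subseteq X\},\qquad \mathcal G_X=G/\mathfrak g_X .$$
The subgroup $\mathfrak g_X$ is the kernel of the action on the regular open subsets of $X$. The groups $\mathcal G_X$ are the Hausdorff quotients studied in [H1, RS].

### Previous results

The best general results I know are those of [RS], which build on Taylor [T] and Hrushovski [H1, H2].

1. **Existence.** If $T$ is locally positively compact (LPCo, defined in §3), then $T$ has retractors ([H2, Proposition 2.1], [RS, Theorem 3.36]). The converse is proved when $T$ is weakly complete, that is, the negative theory of a single local structure [RS, Corollary 3.40].
2. **Size.** $|C|\le2^\kappa$ [RS, Corollary 3.38]. Hence $|G|\le 2^{2^\kappa}$.
3. **Automorphisms.** $G$ is a $T_1$ semitopological group with compact balls [RS, Theorem 3.49]. Suppose $X$ is the set of realisations of a complete lp-type in a *pointed* variable $x$, meaning that $x$ meets every sort without constants. Then a Hausdorff quotient of $X$ has a dense subset of size at most $\kappa^{|x|}$, and
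$$|\mathcal G_X|\le 2^{\kappa^{|x|}}$$
[RS, Lemma 3.57 and Corollary 3.58].

For cores, Hrushovski bounds the canonical Hausdorff quotient of $G$ by $2^\kappa$ and notes that $G$ itself can have size $2^{2^\kappa}$ [H1].

### New results

All results are proved in ZFC.

**Theorem A.** *Let $L$ be countable. Exactly one of the following holds, and each case occurs.*

1. *$G$ is countable and $C$ has a finite base.*
2. *$|G|=\mathfrak c$ and $C$ has a countable base.*
3. *$|G|=2^{\mathfrak c}$ and every base has size $\mathfrak c$. There are $a_t\in C$ and $\sigma_t\in G$, for $t\in2^\omega$, such that $\sigma_t$ moves $a_t$ and fixes $a_r$ for all $r\ne t$.*

*In cases 1 and 2, $G$ is hereditarily separable and hereditarily Lindelöf. In case 3, $G$ has a discrete subspace of size $\mathfrak c$.*

*Moreover, $C$, every closed subset of a sort, and every $G$-orbit in a sort is countable or has size $\mathfrak c$.*

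**Theorem B.** *Let $L$ be arbitrary and put $\lambda=\kappa+|x|$.*

1. *Every subspace of $C^x$ has density and Lindelöf number at most $\lambda$. In particular, $C^x$ has at most $2^\lambda$ closed subsets.*
2. *For every $G$-invariant $X\subseteq C^x$,*
$$|\mathcal G_X|\le 2^{\kappa+\min(|x|,\,2^\kappa)}.$$
*For all values of $\kappa$ and $|x|$, equality is attained by a complete type in a pointed variable.*
3. *If the least size $\beta$ of a base exceeds $\kappa$, then $|G|=2^\beta$.*

When $|x|=\kappa$, part 2 lowers the bound of [RS] from $2^{2^\kappa}$ to $2^\kappa$.

**Theorem C.** *$T$ has retractors if and only if $T$ is LPCo. No completeness hypothesis is needed.*

To my knowledge, the trichotomy in Theorem A is new even in ordinary positive logic. It has the following consequence in topological dynamics.

**Corollary D.** *The Ellis group of any group action by homeomorphisms on a compact metrizable space is countable, or has size $\mathfrak c$, or has size $2^{\mathfrak c}$.*

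For the whole Ellis *semigroup*, the dichotomy between size at most $\mathfrak c$ and size $2^{\mathfrak c}$ is known [Kö, GM]. The Ellis group need not be closed in that semigroup. Kellendonk [Ke] gives sufficient conditions for it to have size $2^{\mathfrak c}$, for minimal actions of abelian groups.

Finally, §7 answers Questions 2.41 and 3.46 of [RS], both negatively.

The main new tool is Lemma 5. It permits a fusion argument in the style of Mycielski [M], although $C$ need not be Hausdorff and the topology of $C^n$ need not be the product topology. The tree arguments that count automorphisms are classical in style (Čech–Pospíšil, Kueker–Reyes). As I recall, a countable-or-continuum phenomenon for subdirectly irreducible models appears in McKenzie and Shelah [MS]. I therefore do not claim the statement about $|C|$ as new in the non-local case.

## 2. Basic sets

Every endomorphism $f$ of $C$ is an automorphism. Indeed, $f$ has a left inverse $g$, and $g$ has a left inverse $h$, so $h=hgf=f$.

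Fix a point $o_s$ in each sort $s$, and write $o=(o_s)_s$. From now on a *ball* is a set $d(o_s)$, and a *box* is a finite product of balls. Every finite tuple lies in a box.

Let $\mathcal R$ consist of the coordinate projections of the sets
$$\{a\in B: C\models\chi(a)\},$$
where $B$ is a box and $\chi$ is quantifier-free positive with parameters from $o$. Then $|\mathcal R|\le\kappa$, and $\mathcal R$ is closed under conjunction, identification of variables and existential quantification.

Members of $\mathcal R$ are lp-definable over $o$. Conversely, let $\varphi$ be a parameter-free lp-formula and $B$ a box. Then $\varphi(C)\cap B\in\mathcal R$, because the axiom $d_1\circ d_2\subseteq d_1*d_2$ confines each quantified variable to a ball.

A *basic set over $A$* is a section $R(b)=\{a:(a,b)\in R\}$, where $R\in\mathcal R$ and $b$ is a finite, possibly empty, tuple from $A$. "Basic" means basic over $C$. Basic sets are closed under conjunction and existential quantification. They include singletons, and intersections of boxes with sets that are lp-definable with parameters.

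Let $H_A\le G$ be the pointwise stabiliser of $A\cup o$, and let $H=H_\emptyset$. Every member of $\mathcal R$ is $H$-invariant.

The following facts are essentially known from [H2, RS]. We prove them in the form we need.

**Lemma 1.**

(a) *Every finitely satisfiable system of conditions "$y\in Z$", with $Z$ basic and $y$ a finite tuple of variables, has a solution in $C$. The total number of variables is arbitrary.*

(b) *Let $\Sigma$ be a system of conditions "$\sigma(a)\in Z$", with $Z$ basic, that contains a condition "$\sigma(o_s)\in Z_s$" for every sort $s$. If every finite subsystem has a solution in $G$, then so does $\Sigma$.*

(c) *For a finite tuple $a$, the orbit $H_Aa$ is the intersection of the basic sets over $A$ that contain $a$.*

(d) *If $R\in\mathcal R$ and $a\notin R$, then some $S\in\mathcal R$ contains $a$ and is disjoint from $R$. Hence the complement of a basic set is a union of at most $\kappa$ basic sets.*

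(e) *If $E$ is a basic irreflexive relation on finite tuples, there is no infinite sequence $(a_i)$ with $E(a_i,a_j)$ for all $i<j$.*

(f) $|C|\le 2^\kappa$.

*Proof.* (a) Solve the system in an elementary extension $C'$ of $C$. Let $N$ be the substructure of $C'$ formed by the union of the sets $d(o_s)$. It contains $C$ and is a local model of $T$, since $T$ is universal. It also contains the solution and the required existential witnesses. Now apply a retraction $N\to C$.

(b) For each $c\in C$ of sort $s$, there is a ball $B_c$ containing $\sigma(c)$ for all $\sigma\in G$ with $\sigma(o_s)\in Z_s$. Rewrite $\Sigma$ in variables $y_c$ standing for $\sigma(c)$. For each atomic formula $\alpha$ true of $(c_1,\dots,c_n)$, add the condition
$$(y_{c_1},\dots,y_{c_n})\in\alpha(C)\cap(B_{c_1}\times\dots\times B_{c_n}).$$
This system is finitely satisfiable. By (a) it has a solution, which is an endomorphism and hence an automorphism.

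(c) Basic sets over $A$ are $H_A$-invariant, which gives one inclusion. Conversely, let $a'$ lie in the intersection. In variables $(y_c)_{c\in C}$, impose $(y_{\bar c},a',b)\in R$ whenever $R\in\mathcal R$, $b$ is from $A$, and $(\bar c,a,b)\in R$.

A finite conjunction of these conditions has the same form. It is satisfiable, because $a'$ belongs to the basic set $\{z:\exists y\,(y,z,b)\in R\}$. So by (a) the system has a solution $c\mapsto y_c$. The conditions coming from atomic formulas, including equalities, show that this map is an endomorphism fixing $A\cup o$ and sending $a$ to $a'$.

(d) Since $R$ is $H$-invariant, it is disjoint from $Ha$. Apply (c) and (a) to obtain $S$. The complement of $R(b)$ is then the union of the sets $S(b)$ with $S\in\mathcal R$ disjoint from $R$.

(e) Otherwise (a) gives such sequences of every ordinal length. Their entries are pairwise distinct, which is impossible.

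(f) Well-order a sort. Using (d), colour each increasing pair by an irreflexive member of $\mathcal R$ containing it. By (e) there is no infinite homogeneous set. The Erdős–Rado theorem bounds the size of the sort by $2^\kappa$, and there are at most $\kappa$ sorts. ∎

## 3. Proof of Theorem C

A *bound* on a finite tuple of variables is a conjunction of locality relations. It links any two variables of one sort, and it links each variable to a constant of its sort if there is one.

Let $x,y$ be single variables of one sort and $z$ a finite tuple. The theory $T$ is *LPCo* if the following holds. For every lp-formula $\varphi(x,y,z)$ with $T\models\neg\exists xz\,\varphi(x,x,z)$, every bound $B(x,z)$ and every locality relation $d$, there is $k$ such that no local model of $T$ realises
$$\bigwedge_{i\ne j;\ i,j<k} B(x_i,z)\wedge d(x_i,x_j)\wedge\varphi(x_i,x_j,z).$$

LPCo theories have retractors by [RS, Theorem 3.36]. The proof of the converse is close to that of [RS, Lemma 3.35].

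Suppose that $T$ has retractors and that LPCo fails for $\varphi,B,d$. By first-order compactness, some model $N'$ of $T$ and the universal locality axioms contains elements $a_0,a_1,\dots$ and a tuple $c$ satisfying the displayed conditions for all $i\neq j$.

On each sort of $N'$, being related by some locality relation is an equivalence relation. Because of $B$ and $d$, we can choose one class in each sort so that the union $N$ of these classes contains the constants, $c$ and all the $a_i$. Then $N$ is a local model of $T$. On tuples from $N$, lp-formulas have the same truth value in $N$ as in $N'$.

Let $h:N\to C$ be a homomorphism to a retractor. The relation
$$\varphi(x,y,hc)\wedge d(x,ha_0)\wedge d(y,ha_0)$$
is basic and irreflexive, and it holds of $(ha_i,ha_j)$ for all $i<j$. This contradicts Lemma 1(e). ∎

## 4. Proof of Theorem B

The examples attaining the bound in part 2 are given in §6.

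**Lemma 2.** *Let $R,S\in\mathcal R$ be disjoint. There is no infinite sequence $(a_i,b_i)\in S$ with $(a_i,b_j)\in R$ for all $i<j$. Nor is there one with $(a_j,b_i)\in R$ for all $i<j$.*

*Proof.* The relation $E(z,z')\equiv\exists y\,(R(z,y)\wedge S(z',y))$ is basic and irreflexive. In the first case $E(a_i,a_j)$ holds for all $i<j$, and in the second $E(a_j,a_i)$ does. Both contradict Lemma 1(e). ∎

**Part 1.** The topology of $C^x$ has a basis consisting of the sets
$$U_{\varphi,b}=\{a:\neg\varphi(a|x',b)\},$$
where $x'\subseteq x$ is finite and $\varphi(x',y)$ is a parameter-free lp-formula.

A *test* is a triple $(\varphi,B,S)$, where $B$ is a box in the variables $x'y$, and $S\in\mathcal R$ is a subset of $B$ disjoint from $R:=\varphi(C)\cap B$. There are at most $\lambda$ tests. By Lemma 1(d), whenever $a\in U_{\varphi,b}$, there is a test $(\varphi,B,S)$ with $(a|x',b)\in S$.

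*Density.* Let $X\subseteq C^x$. For each test, choose pairs $(a_i,b_i)$ successively, for as long as possible, so that
$$a_i\in X,\qquad (a_i|x',b_i)\in S,\qquad (a_i|x',b_j)\in R\quad(i<j).$$
By Lemma 2 this process stops after finitely many steps. Let $D$ be the set of all the $a_i$ obtained from all tests, so $|D|\le\lambda$.

Suppose that $a\in X\cap U_{\varphi,b}$ and $D\cap U_{\varphi,b}=\emptyset$. Take a test $(\varphi,B,S)$ with $(a|x',b)\in S$, and consider its sequence. Each pair $(a_i|x',b)$ satisfies $\varphi$. It also lies in $B$, because $B$ is a product. So it lies in $R$, and $(a,b)$ extends the sequence, a contradiction. Thus $D$ is dense in $X$.

*Lindelöf number.* It suffices to show that every family $\mathcal U$ of sets $U_{\varphi,b}$ has a subfamily of size at most $\lambda$ with the same union. For each test, choose pairs $(e_i,b_i)\in S$ for as long as possible, so that $U_{\varphi,b_i}\in\mathcal U$ and $(e_j,b_i)\in R$ for $i<j$. Again the process stops after finitely many steps. Keep all the resulting sets $U_{\varphi,b_i}$.

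Suppose that $a\in U_{\varphi,b}\in\mathcal U$ lies in none of the sets kept. Take a test $(\varphi,B,S)$ with $(a|x',b)\in S$. Then $(a|x',b_i)\in R$ for every $i$. So $(a|x',b)$ extends the sequence of that test, a contradiction.

In particular, every open set is a union of at most $\lambda$ sets $U_{\varphi,b}$. By Lemma 1(f), there are at most $2^\lambda$ such unions.

**Part 2.** Let $D\subseteq X$ be dense with $|D|\le\lambda$, and let $A$ be the set of coordinates of members of $D$. An automorphism fixing $A$ pointwise fixes a point of every nonempty open subset of $X$, so it lies in $\mathfrak g_X$. Therefore
$$|\mathcal G_X|\le|C|^{|A|}\le 2^\lambda.$$
Also $|\mathcal G_X|\le|G|\le2^{2^\kappa}$. Together these give the stated bound.

**Part 3.** Clearly $|G|\le|C|^\beta\le2^\beta$.

Since $\beta>\kappa$, adding $o$ to a set of size less than $\beta$ does not produce a base. So we can recursively choose $a_\alpha\in C$ and $\sigma_\alpha\in H$, for $\alpha<\beta$, such that $\sigma_\alpha$ moves $a_\alpha$ and fixes $a_\gamma$ for all $\gamma<\alpha$.

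We define $g_\eta\in H$ for binary sequences $\eta$ of length at most $\beta$, so that
$$g_\eta(a_\gamma)=g_{\eta|\alpha}(a_\gamma)\qquad\text{whenever }\gamma<\alpha\le\operatorname{length}(\eta).$$
Start with the identity. If $\eta$ has length $\alpha$, put $g_{\eta0}=g_\eta$ and $g_{\eta1}=g_\eta\sigma_\alpha$. At limit lengths, apply Lemma 1(b) to the conditions $\sigma(o_s)=o_s$ and $\sigma(a_\gamma)=g_{\eta|(\gamma+1)}(a_\gamma)$.

Two sequences of length $\beta$ that first differ at $\alpha$ give different images of $a_\alpha$. Hence $|G|\ge2^\beta$. ∎

The next lemma transfers part 1 to $G$. It also follows from [RS, Lemma 3.51].

**Lemma 3.** *If $c\in C^x$ enumerates a base $A$ containing $o$, then $\sigma\mapsto\sigma c$ is a topological embedding of $G$ in $C^x$.*

*Proof.* The map is injective and continuous. The closed subsets of $G$ are generated by the sets $K=\{\sigma:\varphi(\sigma a)\}$, where $a$ is a finite tuple and $\varphi$ is an lp-formula with parameters. Given $\tau\notin K$, it suffices to find a closed subset of $C^x$ that contains $Kc$ and omits $\tau c$.

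Since $H_A$ is trivial, Lemma 1(c) and (a) give a basic set $Z\ni a$ over $A$ that is disjoint from the lp-definable set $\tau^{-1}\varphi(C)$. Write $Z=\{y:\psi(c,y)\}$. As $A$ contains $o$, we can take $\psi(x,y)$ to be a parameter-free lp-formula that links each variable of $y$ to a variable of $x$ by a locality relation. Then
$$\theta(x)\equiv\exists y\,(\psi(x,y)\wedge\varphi(y))$$
is equivalent to an lp-formula with parameters. It holds of $\sigma c$ for each $\sigma\in K$, with witness $\sigma a$. It fails for $\tau c$ by the choice of $Z$. ∎

## 5. Proof of Theorem A

In this section $L$ is countable, and hence so are $\mathcal R$ and the set of balls.

### 5.1. Shrinking products

Let $Y$ be a ball and $I$ a $\sigma$-ideal of subsets of $Y$ with $Y\notin I$. Call $F\subseteq Y$ *large* if $F$ is basic and $F\notin I$. For large $F$, put
$$\mathcal F(F)=\{Z\subseteq F: Z\text{ basic},\ F\setminus Z\in I\},\qquad F^*=\bigcap\mathcal F(F).$$
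The family $\mathcal F(F)$ contains $F$, consists of large sets, and is closed under finite intersections. So $F^*\ne\emptyset$ by Lemma 1(a).

**Lemma 4.** *If $F$ is large, $Z$ is basic and $F^*\not\subseteq Z$, then $F\setminus Z$ contains a large set.*

*Proof.* We have $F\cap Z\notin\mathcal F(F)$, so $F\setminus Z\notin I$. By Lemma 1(d), $F\setminus Z$ is a countable union of basic sets. One of them is not in $I$. ∎

**Lemma 5.** *Let $F_0,\dots,F_m$ be large, and let $W\subseteq Y^{m+1}$ be basic. If $F_0^*\times\dots\times F_m^*\not\subseteq W$, then there are large sets $F_i'\subseteq F_i$ with*
$$(F_0'\times\dots\times F_m')\cap W=\emptyset.$$

*Proof.* Pick $(e_0,\dots,e_m)\in(\prod_i F_i^*)\setminus W$. We replace the points $e_i$ by large sets one at a time. Suppose that
$$F_0'\times\dots\times F_{i-1}'\times\{e_i\}\times\dots\times\{e_m\}$$
is disjoint from $W$. Then the set
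$$Z=\{z:\exists z_0\in F_0'\cdots\exists z_{i-1}\in F'_{i-1}\ \ (z_0,\dots,z_{i-1},z,e_{i+1},\dots,e_m)\in W\}$$
is basic and omits $e_i\in F_i^*$. Lemma 4 gives a large set $F_i'\subseteq F_i\setminus Z$. After $\{e_i\}$ is replaced by $F_i'$, the product is still disjoint from $W$. ∎

### 5.2. Closed sets and orbits

**Lemma 6.** *If $X$ is an uncountable subset of a sort, there are disjoint basic sets $Z_0,Z_1$ that both have uncountable intersection with $X$.*

*Proof.* Choose a ball $Y$ with $X\cap Y$ uncountable. Let $I$ consist of the subsets of $Y$ that have countable intersection with $X$. Pick $e\in Y^*$. The set $Y\setminus\{e\}$ is not in $I$ and is a countable union of basic sets, so it contains a large set $F$. Then $Y^*\times F^*$ is not contained in the diagonal of $Y^2$. Apply Lemma 5 with $W$ equal to that diagonal. ∎

**Proposition 7.** *Every uncountable closed subset of a sort, and every uncountable $G$-orbit in a sort, has size $\mathfrak c$. Hence $C$ is countable or has size $\mathfrak c$.*

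*Proof.* The upper bounds follow from Lemma 1(f).

Let $X$ be closed and uncountable. By Lemma 6 there is a decreasing binary tree of basic sets $Z_u$, for $u\in2^{<\omega}$, with $X\cap Z_u$ uncountable and $Z_{u0}\cap Z_{u1}=\emptyset$. Each $X\cap Z_u$ is an intersection of basic sets. So by Lemma 1(a), the pairwise disjoint sets $X\cap\bigcap_nZ_{t|n}$, for $t\in2^\omega$, are all nonempty.

Now let $Ga$ be uncountable. List the sorts as $s_0,s_1,\dots$, allowing repetitions. We construct sets $P_u\subseteq G$ with $P_ua$ uncountable, starting from $P_\emptyset=G$.

Given $P_u$ with $u$ of length $n$, apply Lemma 6 to $P_ua$ to obtain $Z_{u0}$ and $Z_{u1}$. There are only countably many balls. So for $i=0,1$ we can choose a ball $B_{ui}$ such that the set
$$P_{ui}=\{\sigma\in P_u:\sigma a\in Z_{ui},\ \sigma o_{s_n}\in B_{ui}\}$$
still has $P_{ui}a$ uncountable. By Lemma 1(b), $\bigcap_nP_{t|n}\neq\emptyset$ for every $t\in2^\omega$. Automorphisms from different branches send $a$ to different points. ∎

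### 5.3. An independent family

Let $Y$ be a ball, and let $E\in\mathcal R$ be an irreflexive subset of $Y^2$. Call $Z\subseteq Y$ *$E$-free* if $Z^2\cap E=\emptyset$. Call $W\in\mathcal R$ *$E$-thin* if its first coordinate ranges in $Y$ and every section $W(b)=\{z:(z,b)\in W\}$ is $E$-free. A unary $W$ is $E$-thin exactly when it is $E$-free.

**Lemma 8.** *Let $a\in Y$ and $A\subseteq C$. Suppose that no $\sigma\in H_A$ satisfies $E(a,\sigma a)$. Then $(a,b)\in W$ for some $E$-thin $W$ and some finite tuple $b$ of distinct elements of $A$.*

*Proof.* For $\tau,\tau'\in H_A$, the relation $E(\tau a,\tau'a)$ implies $E(a,\tau^{-1}\tau'a)$. So the orbit $H_Aa$ is $E$-free.

By Lemma 1(c), and Lemma 1(a) in two variables, some basic set $R(b)$ over $A$ contains $a$ and is $E$-free. We may assume that the first coordinate of $R$ ranges in $Y$. By identifying variables, we may also assume that the entries of $b$ are distinct.

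If $b$ is empty, take $W=R$. Otherwise, $b$ lies outside
$$Q=\{y:\exists zz'\,(R(z,y)\wedge R(z',y)\wedge E(z,z'))\}\in\mathcal R .$$
By Lemma 1(d), choose $S\in\mathcal R$ containing $b$ and disjoint from $Q$. Take $W=\{(z,y)\in R:y\in S\}$. ∎

**Proposition 9.** *Suppose that $C$ has no countable base. Then there are a ball $Y$, an irreflexive $E\in\mathcal R$ with $E\subseteq Y^2$, and elements $a_t\in Y$ and $\sigma_t\in H$ for $t\in2^\omega$, such that*
$$E(a_t,\sigma_ta_t)\qquad\text{and}\qquad\sigma_ta_r=a_r\quad(r\ne t).$$

*Proof.* **Step 1: the ideal.** We claim that, for some pair $(Y,E)$, the ball $Y$ is not covered by countably many $E$-free basic sets.

Otherwise, choose such a cover for each of the countably many pairs. Let $A$ consist of $o$ and the parameters of all these covers. Since $A$ is countable, it is not a base, so some $\sigma\in H_A$ moves a point $a$. Choose a ball $Y$ containing $a$ and $\sigma a$. By Lemma 1(d), some irreflexive $E\in\mathcal R$ with $E\subseteq Y^2$ contains $(a,\sigma a)$. But $a$ lies in an $E$-free basic set over $A$, and that set also contains $\sigma a$. This is a contradiction.

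Fix $(Y,E)$ as in the claim. Let $I$ be the $\sigma$-ideal generated by the $E$-free basic subsets of $Y$. Then $Y\notin I$, and no large set is $E$-free.

**Step 2: avoiding one thin set.** Let $F_0,\dots,F_m$ be large, and let $W\subseteq Y^{m+1}$ be $E$-thin. No member of $\mathcal F(F_0)$ is $E$-free, and this family is closed under finite intersections. By Lemma 1(a), there are $e,e'\in F_0^*$ with $E(e,e')$.

Pick any $b\in F_1^*\times\dots\times F_m^*$. Since $W$ is $E$-thin, at least one of $(e,b)$ and $(e',b)$ lies outside $W$. By Lemma 5, the $F_i$ can be shrunk to large sets whose product is disjoint from $W$.

**Step 3: fusion.** List the $E$-thin subsets of finite powers of $Y$ as $W_j\subseteq Y^{m_j+1}$, for $j<\omega$. We construct large sets $F_u$, for $u\in2^{<\omega}$, with $F_\emptyset=Y$ and $F_{u0},F_{u1}\subseteq F_u$, such that
$$(F_{u_0}\times\dots\times F_{u_{m_j}})\cap W_j=\emptyset$$
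whenever $j<n$ and $u_0,\dots,u_{m_j}\in2^n$ are distinct.

To construct a new level, first give each node the set of its parent. Then apply Step 2 once for each of the finitely many requirements at that level. Shrinking preserves the requirements already met.

By Lemma 1(a), choose $a_t\in\bigcap_nF_{t|n}$ for each $t\in2^\omega$. Distinct $t_0,\dots,t_m$ have distinct restrictions at all sufficiently high levels. Hence $(a_{t_0},\dots,a_{t_m})$ lies in no $W_j$. It therefore lies in no $E$-thin set $W$, since $W\cap Y^{m+1}$ would be one of the $W_j$.

**Step 4: the automorphisms.** Fix $t$, and put $A=\{a_r:r\ne t\}$. By Step 3, the conclusion of Lemma 8 fails for $a_t$ and $A$. So some $\sigma_t\in H_A$ satisfies $E(a_t,\sigma_ta_t)$. ∎

**Proposition 10.** *If $C$ has no countable base, then every base has size $\mathfrak c$.*

*Proof.* Keep the notation of Proposition 9, and suppose that $A$ is a base with $|A|<\mathfrak c$. Since $H_A$ is trivial and $E$ is irreflexive, Lemma 8 puts each $a_t$ in a set $W(b)$, with $W$ an $E$-thin set and $b$ from $A$. There are fewer than $\mathfrak c$ pairs $(W,b)$. So one pair serves for infinitely many distinct indices $t_0,t_1,\dots$.

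Put $b_i=\sigma_{t_i}b$. For $i<j$, apply $\sigma_{t_i}$ and $\sigma_{t_j}$ in turn to $(a_{t_j},b)\in W$. This gives
$$(a_{t_j},b_i)\in W,\qquad(\sigma_{t_j}a_{t_j},b_j)\in W.$$
Recall that $E(a_{t_j},\sigma_{t_j}a_{t_j})$ holds. If $b$ is empty, this already contradicts thinness. Otherwise, for all $i<j$, the pair $(b_i,b_j)$ satisfies the basic relation
$$E'(y,y')\equiv\exists zz'\,(W(z,y)\wedge W(z',y')\wedge E(z,z')).$$
This relation is irreflexive because $W$ is $E$-thin. That contradicts Lemma 1(e).

So every base has size at least $\mathfrak c$, and Lemma 1(f) gives equality. ∎

### 5.4. Completion of the proof

**No countable base.** Propositions 9 and 10 apply, and Theorem B(3) gives $|G|=2^{\mathfrak c}$. So case 3 holds. The open set $\{\sigma:\sigma a_t\neq a_t\}$ contains $\sigma_t$ and contains no $\sigma_r$ with $r\ne t$. Hence the $\sigma_t$ form a discrete subspace of size $\mathfrak c$.

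**A countable base.** Now $|G|\le\mathfrak c^{\aleph_0}=\mathfrak c$. By Lemma 3 and Theorem B(1), $G$ is hereditarily separable and hereditarily Lindelöf.

If there is a finite base, then $G$ injects into a finite product of orbits. By Proposition 7, either all these orbits are countable, in which case $G$ is countable, or one has size $\mathfrak c$, in which case $|G|=\mathfrak c$.

Suppose there is no finite base. Enumerate a countable base containing $o$ as $c_0,c_1,\dots$, and let $K_n\le G$ be the pointwise stabiliser of $c_0,\dots,c_{n-1}$. The groups $K_n$ are nontrivial and have trivial intersection, so $K_n\neq K_{n+1}$ for infinitely many $n$.

In the tree of sequences $(\sigma c_0,\dots,\sigma c_{n-1})$, with $\sigma\in G$, every node at level $n$ has $[K_n:K_{n+1}]$ immediate successors. So the tree has at least $\mathfrak c$ branches. By Lemma 1(b), each branch is realised by an automorphism. Hence $|G|=\mathfrak c$.

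The last assertion of Theorem A is Proposition 7. The next section shows that all three cases occur. ∎

## 6. Sharpness and Ellis groups

Write $\operatorname{Th}_-(M)$ for the set of negative sentences true in $M$. The following observation is standard.

**Lemma 11.** *Let $M$ be a one-sorted structure with a compact Hausdorff topology in which all relations are closed. Then every model of $\operatorname{Th}_-(M)$ maps homomorphically to $M$.*

*Suppose also that the locality relations are equality and $M^2$. If $C$ is a retract of $M$ and every endomorphism of $C$ is an automorphism, then $C$ is a retractor of $\operatorname{Th}_-(M)$.*

*Proof.* Let $N\models\operatorname{Th}_-(M)$. Each finite part of the positive atomic diagram of $N$ is realised in $M$, and so defines a nonempty closed subset of $M^N$. Tychonoff's theorem gives a homomorphism $N\to M$.

In the second situation we obtain a homomorphism $g:N\to C$. Any homomorphism $f:C\to N$ then has the left inverse $(gf)^{-1}g$. ∎

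In the rest of this section, the locality relations are equality and the full relation.

**The three cases of Theorem A.** Let $K$ be a nonempty Stone space. Give $C_K=K\times\{0,1\}$ a unary predicate $V\times\{0,1\}$ for each clopen $V\subseteq K$. Add a binary relation for the graph of $(t,i)\mapsto(t,1-i)$.

An endomorphism preserves each two-point fibre and acts on it bijectively. So $C_K$ is a retractor, with automorphism group $(\mathbb Z/2)^K$. Taking $K$ to be a point, a convergent sequence with its limit, and the Cantor set gives cases 1, 2 and 3 respectively.

**Equality in Theorem B(2).** In a retractor, the orbit of a pointed tuple is the set of realisations of a complete lp-type [RS, Lemma 2.5 and Corollary 3.14]. So it suffices to attain the bound with an orbit $X$ in a one-sorted language of size $\kappa$. Put $\mu=|x|$.

If $\mu\ge\kappa$, use $C_K$ with $K=\{0,1\}^\kappa$. Choose $\Lambda\subseteq K$ of size $\min(\mu,2^\kappa)$. Let $X$ be the orbit of a $\mu$-tuple listing $\Lambda\times\{0\}$, with repetitions if necessary. An automorphism that flips a fibre over $\Lambda$ interchanges two complementary clopen subsets of $X$. All other automorphisms act trivially on $X$. Hence $\mathcal G_X\cong(\mathbb Z/2)^\Lambda$, which has the required size.

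If $\mu<\kappa$, give $C=(\mathbb Z/2)^\kappa$ the binary relations $y(i)=z(i)$ and $y(i)\neq z(i)$, for $i<\kappa$. Its endomorphisms are exactly the translations, so it is a retractor. Let $X$ be the diagonal of $C^\mu$. Every nonzero translation interchanges two complementary clopen subsets of $X$. Hence $|\mathcal G_X|=2^\kappa$.

**Proof of Corollary D.** The presentation of Ellis groups as automorphism groups of cores appears, for flows on type spaces, in [H1, Appendix A] and [S]. We use a version for arbitrary metrizable flows.

Let $\Gamma$ act by homeomorphisms on a nonempty compact metrizable space $M$. Let $\mathsf E$ be the closure of the image of $\Gamma$ in $M^M$. If $u$ is an idempotent in a minimal left ideal of $\mathsf E$, then $u\mathsf Eu$ is a group with identity $u$. This is the *Ellis group*.

For each $n$, and each $U$ in a fixed countable basis of $M^n$, give $M$ the closed $\Gamma$-invariant relation
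$$R_U=\{a\in M^n:\Gamma a\cap U=\emptyset\}.$$
The resulting language is countable, and every element of $\mathsf E$ is an endomorphism.

Conversely, suppose $f\in M^M\setminus\mathsf E$. Then $f(a)\notin\overline{\Gamma a}$ for some finite tuple $a$. Choose $U$ in the basis that contains $f(a)$ and is disjoint from $\Gamma a$. Then $a\in R_U$ and $f(a)\notin R_U$. Thus $\operatorname{End}(M)=\mathsf E$.

Let $C=uM$, which is a retract of $M$. Restriction is a monoid isomorphism $u\mathsf Eu\to\operatorname{End}(C)$, with inverse $h\mapsto h\circ u$. So $\operatorname{End}(C)$ is a group. By Lemma 11, $C$ is a retractor with $\operatorname{Aut}(C)\cong u\mathsf Eu$. Now apply Theorem A. ∎

The structural part of Theorem A transfers as well. Either the elements of $u\mathsf Eu$ are determined by their values on a fixed countable subset of $uM$, or $uM$ contains $\mathfrak c$ points each of which is moved by an element of $u\mathsf Eu$ fixing all the others.

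## 7. The two questions of [RS]

### Question 2.41

Suppose that any two lp-types in finitely many variables are realised in a common local model of $T$. Must any two local models of $T$ map homomorphically to a common local model? **The answer is no.**

Take sorts $s_0,s_1,\dots$ and no constants. The sort $s_0$ has locality relations $d_k$, for $k\in\mathbb N$, with $d_k*d_l=d_{k+l}$. In a local structure these come from an integer-valued metric $\rho$. Each other sort has equality and one further locality relation, which is necessarily full.

For $k\ge1$, add binary relations $P_k,Q_k$ of sort $(s_0,s_k)$. Let $T$ be the negative local theory generated by
$$\neg\exists xyvw\,\big(P_k(x,v)\wedge Q_k(y,w)\wedge d_k(x,y)\big)\qquad(k\ge1).$$

Take two lp-types in finitely many variables, realised in local models $A$ and $B$. Choose $n$ so that their variables have sorts among $s_0,\dots,s_n$. As there are no constants, their formulas mention only these sorts.

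Define $N$ on the sorts $s_0,\dots,s_n$ as the disjoint union of $A$ and $B$, with the locality relations extended as follows. On $s_1,\dots,s_n$, the nontrivial locality relation is full. On $s_0$, fix $a\in A$ and $b\in B$, and put
$$\rho(x,y)=\rho(x,a)+n+1+\rho(b,y)\qquad(x\in A,\ y\in B).$$
For $k>n$, let $s_k$ be a singleton and let $P_k,Q_k$ be empty. Points at distance at most $n$ come from the same summand, so $N$ is a local model of $T$. It realises both types.

Now consider two models in which every sort is a singleton. In the first, all $P_k$ hold and no $Q_k$ holds. In the second, the reverse is true. In a common continuation, the images of their $s_0$-points would satisfy some $d_k$ with $k\ge1$. This violates $T$.

### Question 3.46

Suppose that a negative local theory has a non-local universal positively closed model $U$. This means that every model of the theory, local or not, maps homomorphically to $U$, and that every homomorphism from $U$ to a model reflects positive formulas. Must some local component of $U$ be a retractor? **The answer is no, even in a one-sorted language with a constant.**

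Let $U=\{c\}\cup\{a_n,b_n:1\le n\le\infty\}$. Topologise it as an isolated point together with two convergent sequences $a_n\to a_\infty$ and $b_n\to b_\infty$. Name $c$ by a constant, and add the relations
$$P_n=\{a_n\},\qquad Q_n=\{c\}\cup\{a_m:n\le m\le\infty\}\qquad(1\le n<\infty),$$
$$R=\{(a_n,b_n):1\le n\le\infty\}.$$
Let $d_0$ be equality, and let $d_k*d_l=d_{k+l}$. For $k\ge1$, interpret $d_k$ as the equivalence relation whose only non-singleton class is
$$\{c\}\cup\{a_n:1\le n\le\infty\}\cup\{b_1,\dots,b_k\}.$$

All these relations are closed. By Lemma 11, $U$ is universal for $T=\operatorname{Th}_-(U)$.

An endomorphism of $U$ fixes $c$, and it fixes $a_n$ and $b_n$ for finite $n$. It also fixes $a_\infty$, which is the only point of $\bigcap_nQ_n$ with an $R$-successor. It therefore fixes $b_\infty$ and is the identity. By universality, every homomorphism from $U$ to a model of $T$ then has a left inverse. So $U$ is positively closed.

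The only local component containing the constant is $D=U\setminus\{b_\infty\}$. The remaining class $\{b_\infty\}$ is not an $L$-structure.

We check that $T$ is a negative *local* theory. Given a positive sentence, choose $N$ larger than every $n$ for which $Q_n$ occurs in it. Consider the map $U\to D$ that sends $a_\infty\mapsto a_N$ and $b_\infty\mapsto b_N$ and fixes everything else. It preserves every symbol in the sentence. Hence $T=\operatorname{Th}_-(D)$, the negative theory of a local structure.

Finally, the map that sends $a_\infty\mapsto c$ and fixes everything else is a non-injective endomorphism of $D$. So $D$ is not a retractor. It is not even positively closed among local models.
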